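\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,total={16cm,23cm},top=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Strict singularity of Sobolev embeddings and optimality of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Sobolev embeddings between rearrangement-invariant spaces that are strictly singular, and those that are finitely strictly singular. With no restriction on either space, the embedding has one of these properties exactly when a one-dimensional Hardy operator does. We use this to answer the questions of Lang and Mihula about embeddings with optimal targets. Until now, such an embedding was known to be strictly singular only when its target is $L^\infty$. We show that there are no further examples among mutually optimal pairs or among classical Lorentz spaces, but that further examples do exist. The Brezis--Wainger space is the optimal target of a finitely strictly singular embedding, and also of one that is strictly singular but not finitely so. We also prove that every Sobolev embedding between Orlicz spaces is finitely strictly singular.
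\end{abstract}

\maketitle

\section{Introduction}

Sharp Sobolev embeddings are not compact, and it is natural to ask how much of compactness they retain. A classical substitute, sufficient for instance in the perturbation theory of Fredholm operators, is strict singularity. A bounded operator $T$ between Banach spaces is \emph{strictly singular} if it is not bounded from below on any infinite-dimensional subspace. It is \emph{finitely strictly singular} if its Bernstein numbers
\[
b_N(T)=\sup_{\dim V=N}\ \inf_{x\in V,\ \|x\|=1}\|Tx\|
\]
tend to zero. The second property lies between compactness and the first.

Let $\Omega\subseteq\R^n$ be a bounded Lipschitz domain and let $1\le m<n$. The subject goes back to Bourgain and Gromov~\cite{BG}, who proved that $W^{1,1}\hookrightarrow L^{n/(n-1)}$ is finitely strictly singular. For $1\le p<n/m$ and $p^*=np/(n-mp)$, Lang and Mihula~\cite{LM23} showed that the same is true of $W_0^{m,p}\hookrightarrow L^{p^*}$, whereas the embedding into the smaller Lorentz space $L^{p^*,p}$ is not even strictly singular. A weighted version of the latter result is in~\cite{GLM}. Chuah, Lang and Yao~\cite{CLY} completed the picture for $W_0^mL^{p,q}\hookrightarrow L^{p^*,r}$, which is finitely strictly singular if $q<r$ and not strictly singular if $q=r$. In these examples, strict singularity is lost precisely when the target is optimal.

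The proper setting for optimality is that of embeddings
\begin{equation}\label{E:emb}
W^mX(\Omega)\hookrightarrow Y(\Omega)
\end{equation}
with arbitrary rearrangement-invariant spaces $X$ and $Y$. Put $\alpha=m/n$ and
\[
Hf(t)=\int_t^1f(s)s^{\alpha-1}\dd s,\qquad t\in(0,1].
\]
By the reduction principle of~\cite{EKP,KP06}, \eqref{E:emb} holds if and only if $H\colon X\to Y$ is bounded, and every $X$ has an optimal, that is smallest, target $Y_X$. Compactness was characterized in~\cite{KP08}. For strict singularity, the most general result we know is that of Lang and Mihula~\cite{LM25}. They call $X$ \emph{sublimiting} if the fundamental functions satisfy $\varphi_{Y_X}(t)\approx t^{-\alpha}\varphi_X(t)$. They prove that the optimal embedding is not strictly singular for a large class of sublimiting classical Lorentz spaces $\Lambda^q(w)$. The only exception they record is the embedding into bounded functions, which is finitely strictly singular (see~\cite{LMu}). They ask which conditions on the norms make an optimal embedding fail to be strictly singular, and whether this failure pervades the class of rearrangement-invariant spaces. We widen the first problem and make the second precise.

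\begin{question}\label{Q1}
For which $X$ and $Y$ is \eqref{E:emb} strictly singular, and for which is it finitely strictly singular?
\end{question}

We prove that \eqref{E:emb} has either property if and only if $H\colon X\to Y$ has it (Theorems~\ref{T:FSS} and~\ref{T:SS}). No separability, convexity or condition on indices is needed. For $Y\ne L^\infty$, strict singularity fails exactly when $\|f\|_X\lesssim\|Hf\|_Y$ on the positive cone generated by some sequence of nonnegative functions whose supports move successively towards the origin.

\begin{question}\label{Q2}
Does $W^mX(\Omega)\hookrightarrow Y_X(\Omega)$ fail to be strictly singular whenever $Y_X\neq L^\infty$? Is this so at least for sublimiting $X$?
\end{question}

The answer is positive for mutually optimal pairs, for spaces whose lower Boyd index exceeds $\alpha$, and for all spaces $\Lambda^q(w)$ with $q<\infty$, sublimiting or not (Theorem~\ref{T:pos}). The last case includes the limiting embedding of Brezis and Wainger~\cite{BW}. In general, however, both parts of Question~\ref{Q2} have a negative answer (Theorem~\ref{T:ex}). The same construction gives what seems to be the first embedding \eqref{E:emb} that is strictly singular but not finitely so. Finally, \eqref{E:emb} is finitely strictly singular whenever $X$ and $Y$ are Orlicz spaces (Theorem~\ref{T:Orl}).

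A related phenomenon appears in the work of Lang, Mihula and Pick~\cite{LMP} on compactness. They showed that fundamental functions cannot decide whether \eqref{E:emb} is compact, because a norm may be carried by many scales together and by none of them separately. They realized this by sums and intersections of spaces, and they also used oscillating fundamental functions. Similar devices appear here, in the domain instead of the target. The space in Theorem~\ref{T:ex} is built from oscillating weights by one intersection and one sum. Every function in its optimal target is dominated by some $Hf$, but $f$ has to be placed on scales that depend nonlinearly on that function. The description of mutually optimal pairs in~\cite{LMP} is used in Theorem~\ref{T:pos}.

Some other ingredients also have predecessors. Doubly indexed sequences were used for Sobolev--Lorentz embeddings in~\cite{CLY}. The $L^1$ estimate in Proposition~\ref{P:coef} is a form of Kolyada's embedding~\cite{Ko}. The proof of Theorem~\ref{T:FSS} follows the pattern of the Kadec--Pe\l czy\'nski dichotomy, as does the study of strictly singular operators on lattices in~\cite{FHKT}. Singularity of the inclusions of $L^1\cap L^\infty$, which lies behind Theorem~\ref{T:ex}, is studied in~\cite{HSS}.

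We consider only the Lebesgue measure, and we do not seek rates of decay of the Bernstein numbers. All results hold equally for the spaces $V_0^mX(\Omega)$ used in~\cite{LM25}, and then $\Omega$ may be any bounded open set. Section~\ref{S:back} lists the known facts that we use. Sections~\ref{S:red} and~\ref{S:opt} treat Questions~\ref{Q1} and~\ref{Q2}, respectively.

\section{Background material}\label{S:back}

Scalars are real. We write $A\lesssim B$ if $A\le CB$ with a constant depending only on $m$, $n$, $\Omega$ and the spaces involved, and $A\approx B$ if $A\lesssim B\lesssim A$. Sequences are indexed by $k=0,1,\dots$. We write $a\wedge b$ for their pointwise minimum and $\langle a,b\rangle=\sum_ka_kb_k$.

Rearrangement-invariant spaces are understood as in~\cite{BS}, so they have the Fatou property. The letters $X,Y$ denote such spaces over $(0,1)$, and $\|u\|_{X(\Omega)}=\|u^*(|\Omega|\,\cdot)\|_X$. Here $u^*$ is the nonincreasing rearrangement, and $u^{**}(t)=t^{-1}\int_0^tu^*$ is subadditive in $u$. The following facts can be found in \cite[Chapters~1--3]{BS}. We have $L^\infty\hookrightarrow X\hookrightarrow L^1$ and $X''=X$. If $f^{**}\le g^{**}$, then $\|f\|_X\le\|g\|_X$; in particular, averaging over a partition is a contraction on $X$. For $C\geq1$,
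\begin{equation}\label{E:dil}
|\{|f|>s\}|\le C|\{|g|>s\}|\ \text{ for all $s>0$}\quad\text{implies}\quad\|f\|_X\le C\|g\|_X.
\end{equation}
The fundamental function $\varphi_X(t)=\|\chi_{(0,t)}\|_X$ is quasiconcave, and $\varphi_X(0^+)=0$ unless $X=L^\infty$.

The space $W^mX(\Omega)$ is normed by $\sum_{j\le m}\|\nabla^ju\|_{X(\Omega)}$. Its subspace $V_0^mX(\Omega)$ consists of the functions whose extension by zero is $m$ times weakly differentiable, and there the norm is equivalent to $\|\nabla^mu\|_{X(\Omega)}$. On a Lipschitz domain, $W^mX(\Omega)$ admits a bounded linear extension operator to a cube containing $\Omega$ (\cite[Theorem~4.1]{CR}). After a translation and a dilation, \eqref{E:emb} therefore factors through the corresponding embedding on $Q_0=[0,1)^n$. When constructing test functions, we may instead assume that $\Omega\supseteq[-1,1]^n$. By~\cite{DS}, for $u\in W^{m,1}(Q_0)$ and $t\in(0,1)$ there is a decomposition $u=u_0+u_1$ with
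\begin{equation}\label{E:DS}
\|u_0\|_{W^{m,1}}+t\|u_1\|_{W^{m,\infty}}\lesssim\int_0^t\Big(\sum_{j\le m}|\nabla^ju|\Big)^*(s)\dd s.
\end{equation}
The spaces in \eqref{E:emb} are \emph{mutually optimal} if $Y=Y_X$ and $X$ is the largest rearrangement-invariant domain for $Y$. In that case, by \cite[Proposition~4.5]{LMP},
\begin{equation}\label{E:mutual}
\|f\|_X\approx\|Hf^*\|_Y.
\end{equation}

Strictly singular operators and finitely strictly singular operators each form a norm-closed operator ideal (see~\cite{Pl}). Let $\xi$ be the centered Gaussian vector in $\R^N$ with covariance $N^{-1}\mathrm{Id}$. Then $\EE|\xi|\le1$, and $\EE\big||\xi|-1\big|\to0$ as $N\to\infty$. For an operator $T$ on a Banach space $Z$, put
\[
\gamma_N(T)=\sup\{\EE\|T\Gamma\xi\|\colon\ \Gamma\colon\ell_2^N\to Z\text{ is a linear contraction}\}.
\]
We need the following known criterion (cf.~\cite{CCT,Pl}):
\begin{equation}\label{E:gamma}
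\text{$T$ is finitely strictly singular}\quad\text{if and only if}\quad\gamma_N(T)\to0.
\end{equation}
Sufficiency follows from Dvoretzky's theorem. Necessity follows from Milman's form of that theorem~\cite{MS}: a seminorm on $\R^N$ that is at most $b$ on the sphere, and has mean at least $\delta$ there, is at least $\frac\delta2|\cdot|$ on a subspace of dimension $\lfloor c(\delta/b)^2N\rfloor$, with $c>0$ absolute.

Let $v(x)$, $x\in S$, be linear functionals of $\xi$, and let $\sigma=\sup_x\EE|v(x)|$. Suppose that $\lambda\ge\sigma$, $q\ge1$ and $\theta\colon S\to[-1,1]$ satisfy $\EE|v(x)-v(y)|\le\lambda|\theta(x)-\theta(y)|^{1/q}$ for all $x,y$. Then
\begin{equation}\label{E:Dudley}
\EE\sup_x|v(x)|\le C_q\sqrt{\sigma\lambda}.
\end{equation}
Indeed, the covering numbers $\mathcal N(\varepsilon)$ of $S$ in the distance $\EE|v(x)-v(y)|$ are at most $1+2(\lambda/\varepsilon)^q$, so $\log\mathcal N(\varepsilon)\le2q\lambda/\varepsilon$. Dudley's inequality \cite[Theorem~11.17]{LT} bounds the left-hand side by $\sigma+C\int_0^{2\sigma}\sqrt{\log\mathcal N(\varepsilon)}\dd\varepsilon$. In particular, \eqref{E:Dudley} holds for a sequence $(v_k)$ with $\lambda=\sum_k\EE|v_k-v_{k-1}|$, where $v_{-1}=0$.

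Lastly, we use the \emph{zigzag theorem}~\cite{CFPTT}: every $N$-dimensional subspace of $\R^d$ contains a vector $x$ such that $\|x\|_\infty=1$ and $x_{k_i}=(-1)^i$ for some $k_1<\dots<k_N$.

\section{On reducing singularity to one dimension}\label{S:red}

We first introduce a discrete model. Put $t_k=2^{-kn}$, $J_k=(t_{k+1},t_k]$ and $b_k^\uparrow=\max_{j\le k}|b_j|$. Define sequence lattices $E$, $F$ and the summation operator $\Sigma$ by
\[
\|a\|_E=\Big\|\sum_k2^{km}a_k\chi_{J_k}\Big\|_X,\qquad
\|b\|_F=\Big\|\sum_kb_k^\uparrow\chi_{J_k}\Big\|_Y,\qquad
(\Sigma a)_k=\sum_{j\le k}a_j.
\]
Let $Ra=\frac{\alpha}{1-2^{-\alpha}}\sum_k2^{km}a_k\chi_{(t_k/2,t_k)}$. Then $HRa=(\Sigma a)_k$ on $(t_{k+1},t_k/2)$, an interval of length at least $t_k/4$. By \eqref{E:dil},
\begin{equation}\label{E:R}
\|Ra\|_X\approx\|a\|_E\quad\text{and}\quad\|\Sigma a\|_F\le4\|HRa\|_Y.
\end{equation}
Conversely, if $a_k=\int_{J_k}|f(s)|s^{\alpha-1}\dd s$, then $\|a\|_E\lesssim\|f\|_X$ and $|Hf|\le(\Sigma a)_k$ on $J_k$. Hence \eqref{E:emb} holds if and only if $\Sigma\colon E\to F$ is bounded. We assume throughout this section that it does.

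\begin{proposition}\label{P:easy}
If \eqref{E:emb} is strictly singular, then so is $H\colon X\to Y$. The same holds for finite strict singularity.
\end{proposition}

\begin{proof}
Fix $\rho\in(\frac12,1)$. Put $K_k=(\rho^{k+1},\rho^k]$ and $H_\rho f=\sum_kHf(\rho^k)\chi_{K_k}$. Let $\zeta$ be a smooth function equal to $1$ on $(-\infty,\sqrt\rho\,]$ and to $0$ on $[1,\infty)$. For $f\in X$, let $c_k$ be the mean of $|f|$ over $K_k$, and set
\[
Uf(x)=\sum_k\zeta(\rho^{-k}|x|^n)\int_{K_k}f(s)s^{\alpha-1}\dd s.
\]
The $m$-th derivatives of the $k$-th term vanish unless $|x|^n\in K_k$, and they are bounded by $C_\rho c_k$. So the series converges in $W_0^{m,1}$, and $U\colon X\to V_0^mX(\Omega)$ is bounded. Moreover, $Uf(x)=Hf(\rho^{k+1})$ when $\rho^{k+1}<|x|^n\le\rho^{k+1/2}$, whence $\|H_\rho f\|_Y\le C_\rho\|Uf\|_{Y(\Omega)}$ by \eqref{E:dil}. Thus $H_\rho$ inherits either property from \eqref{E:emb}.

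It remains to show that $H_\rho\to H$ in norm as $\rho\to1$. The measures $|K_k|$ decrease and add up to $1$. We can therefore choose, one after another, disjoint dyadic cubes $R_k\subseteq Q_0$ with $2^{-n}|K_k|<|R_k|\le|K_k|$. Let $\psi_k$ be rescaled copies of one smooth bump, supported in $R_k$ and equal to $1$ on half of $R_k$. Testing \eqref{E:emb} with $\sum_kc_k|R_k|^\alpha\psi_k$ gives
\[
\Big\|\sum_kc_k|K_k|^\alpha\chi_{K_k}\Big\|_Y\lesssim\Big\|\sum_kc_k\chi_{K_k}\Big\|_X\le\|f\|_X,
\]
uniformly in $\rho$. On $K_k$ we have $|Hf-H_\rho f|\le\int_{K_k}|f(s)|s^{\alpha-1}\dd s\lesssim(1-\rho)^{1-\alpha}c_k|K_k|^\alpha$. Hence $\|H-H_\rho\|\lesssim(1-\rho)^{1-\alpha}$.
\end{proof}

For the converse we cannot use symmetrization, which does not respect subspaces. We replace it by a family of seminorms on $\W=W^mX(Q_0)$. Let $\D_k$ be the set of half-open dyadic subcubes of $Q_0$ of side $2^{-k}$. Let $\Pi_k$ be the orthogonal projection onto the functions that are polynomials of degree less than $m$ on each $Q\in\D_k$. The $\Pi_k$ are uniformly bounded on $L^1$ and on $L^\infty$, $\Pi_j\Pi_k=\Pi_j$ for $j\le k$, and $\Pi_ku\to u$ in $L^1$. Put $\Pi_{-1}=0$, $\Delta_k=\Pi_k-\Pi_{k-1}$ and $d_Q(u)=\sup_Q|\Delta_ku|$ for $Q\in\D_k$. In the rest of this section $q=4n$. Define sequences $Mu$, $\lambda(u)$ and $P^Lu$, $L\ge0$, by
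\begin{gather*}
M_ku=\max_{j\le k}\|\Pi_ju\|_\infty,\qquad\lambda_k(u)=\Big(\sum_{Q\in\D_k}d_Q(u)^q\Big)^{1/q},\\
P_k^Lu=\text{the mean of the $2^{Ln}$ largest of the numbers $d_Q(u)$, $Q\in\D_{k+L}$}.
\end{gather*}
Each entry is a seminorm in $u$. We abbreviate $P=P^0$, so that $P_ku=\|\Delta_ku\|_\infty$. With $M_{-1}u=0$, we have
\begin{equation}\label{E:MP}
0\le M_ku-M_{k-1}u\le P_ku,\quad\text{and hence}\quad Mu\le\Sigma Pu.
\end{equation}

\begin{proposition}\label{P:coef}
For all $u\in\W$ and $L\ge0$,
\begin{align}
\|P^Lu\|_E&\lesssim2^{-L/2}\|u\|_\W,\label{E:P}\\
\|\Sigma\lambda(u)\|_F&\lesssim\|u\|_\W,\label{E:lam}\\
\|u\|_{Y(Q_0)}&\lesssim2^{Ln}\|Mu\|_F+2^{-L/2}\|u\|_\W.\label{E:M}
\end{align}
If $u_1,\dots,u_K\in\W$ and the sequences $0\le f_i\le Pu_i$ are disjointly supported, then, for all scalars $c_i$,
\begin{equation}\label{E:signs}
\Big\|\sum_ic_if_i\Big\|_E\lesssim\EE_\pm\Big\|\sum_i\pm c_iu_i\Big\|_\W,
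\end{equation}
where $\EE_\pm$ is the average over all choices of signs.
\end{proposition}

\begin{proof}
The map $u\mapsto\sum_k2^{km}P_k^Lu\,\chi_{J_k}$ is sublinear. By \eqref{E:DS}, it is enough to prove \eqref{E:P} for $X=L^\infty$ and $X=L^1$. The term with $k=L=0$ is controlled by $\|u\|_1$, and we omit it. Put $\osc(v,S)=|S|^{-2}\int_S\int_S|v(x)-v(y)|\dd x\dd y$. If $Q\in\D_j$ has parent $\widehat Q$, then $\Delta_ju|_Q$ depends only on $u|_{\widehat Q}$, and it vanishes when $u$ is a polynomial of degree less than $m$. The Poincar\'e inequality therefore gives
\[
d_Q(u)\lesssim2^{-j(m-1)}\sum_{|\beta|=m-1}\osc(\partial^\beta u,\widehat Q).
\]
In particular, $2^{km}P_k^Lu\lesssim2^{-Lm}\|\nabla^mu\|_\infty$, which settles $X=L^\infty$.

Let $O_k(v)$ be the mean of the $2^{Ln}$ largest of the numbers $\osc(v,\widehat Q)$, $Q\in\D_{k+L}$. For $X=L^1$ it suffices to show that
\begin{equation}\label{E:O}
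\sum_k2^{k(1-n)}O_k(v)\lesssim2^{-L/2}\|\nabla v\|_1\quad\text{for $v\in W^{1,1}(Q_0)$}.
\end{equation}
Since $O_k(v)\le\int_\R O_k(\chi_{\{v>s\}})\dd s$, the coarea formula reduces this to $v=\chi_G$, with $\|\nabla v\|_1$ replaced by the perimeter of $G$ in the open cube. Write this perimeter as $\varrho^{n-1}$. Passing to the complement if necessary, we have $|G|\lesssim\varrho^n$ by the relative isoperimetric inequality. Now $\osc(\chi_G,\widehat Q)$ is at most $1$ and at most $2|G\cap\widehat Q|/|\widehat Q|$. It is also at most a constant multiple of $2^{(k+L)(n-1)}$ times the perimeter of $G$ inside $\widehat Q$. Summing the last two bounds over all $Q$, we get
\[
O_k(\chi_G)\lesssim\min\{1,\ 2^{kn}\varrho^n,\ 2^{-L}2^{k(n-1)}\varrho^{n-1}\}.
\]
Consequently $2^{k(1-n)}O_k(\chi_G)\lesssim2^{-L/2}\varrho^{n-1}\min\{(2^k\varrho)^{1-n},2^k\varrho\}^{1/2}$. Summation over $k$ proves \eqref{E:O}, and hence \eqref{E:P}.

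Arrange the numbers $d_Q(u)$, $Q\in\D_k$, in nonincreasing order, and group the positions from $2^{Ln}$ to $2^{(L+1)n}-1$. This gives $\lambda_k(u)\le2\sum_{L\le k}2^{L/4}P_{k-L}^Lu$. Thus $\Sigma\lambda(u)\le2\sum_L2^{L/4}\Sigma P^Lu$, and \eqref{E:lam} follows from \eqref{E:P}.

From $u=\Pi_{k+L}u+\sum_{l>L}\Delta_{k+l}u$ we obtain $u^{**}(t_k)\le M_{k+L}u+\sum_{l>L}P_k^lu$. Also, $u^*\le u^{**}(t_{k+1})$ on $J_k$. The left shift has norm at most $2^n$ on $F$ by \eqref{E:dil}, and $E\hookrightarrow F$ because $|a|\le\Sigma|a|$. Together with \eqref{E:P}, these facts give \eqref{E:M}.

Finally, $|\sum_ic_if_i|\le\max_i|c_i|Pu_i\le\EE_\pm P(\sum_i\pm c_iu_i)$ by convexity, so \eqref{E:signs} follows from \eqref{E:P}.
\end{proof}

The next proposition allows us to replace the supremum of a Gaussian function by its value at one point. Its constant does not depend on the number of scales involved.

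\begin{proposition}\label{P:tree}
Let $u=\Gamma\xi$, where $\Gamma\colon\ell_2^N\to\W$ is linear. Let $I$ be a finite set of indices and $v=\sum_{k\in I}\Delta_ku$. Then
\[
\EE\|v\|_\infty\lesssim\sqrt{\sigma\lambda},\quad\text{where}\quad\sigma=\sup_{x\in Q_0}\EE|v(x)|\quad\text{and}\quad\lambda=\sum_{k\in I}\EE\lambda_k(u).
\]
\end{proposition}

\begin{proof}
Clearly $\sigma\le\lambda$, and we may assume that $\lambda>0$. For $Q\in\D_k$, put $s_Q=\EE d_Q(u)$ if $k\in I$ and $s_Q=0$ otherwise. Let $\tilde s_Q=\sum_{j\le k}2^{j-k}s_{Q^{(j)}}$, where $Q^{(j)}\in\D_j$ contains $Q$. Set $\tau_k=(\sum_{Q\in\D_k}\tilde s_Q^q)^{1/q}$ and $\tau=\sum_k\tau_k$. A cube of $\D_j$ contains $2^{(k-j)n}$ cubes of $\D_k$, so Minkowski's inequality gives
\[
\tau_k\le\sum_{j\in I,\ j\le k}2^{-(k-j)(1-n/q)}\EE\lambda_j(u),\quad\text{and hence}\quad\tau\lesssim\lambda.
\]
The numbers $\pi_Q=\tilde s_Q^q\tau_k^{1-q}/\tau$, $Q\in\D_k$, $k\geq0$, add up to $1$; we take $\pi_Q=0$ if $\tau_k=0$.

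Let $x\ne y$, and let $S\in\D_l$ be the smallest dyadic cube containing both points. Let $\mathcal C$ be the family of dyadic cubes containing exactly one of them. For $j\le l$, the equivalence of norms on polynomials gives $|\Delta_ju(x)-\Delta_ju(y)|\lesssim2^{j-l}d_{S^{(j)}}(u)$. Also, $\tilde s_S\le2\tilde s_Q$ for each child $Q$ of $S$. Since $\mathcal C$ has at most two cubes in each generation, H\"older's inequality yields
\[
\EE|v(x)-v(y)|\lesssim\tilde s_S+\sum_{Q\in\mathcal C}s_Q\lesssim\sum_{Q\in\mathcal C}\tilde s_Q\le2\tau\Big(\sum_{Q\in\mathcal C}\pi_Q\Big)^{1/q}.
\]
Order $Q_0$ lexicographically along the dyadic tree, so that each dyadic cube is an order interval. Let $\theta_Q(x)$ be $-1$, $0$ or $1$ according as $x$ precedes, belongs to or follows $Q$, and put $\theta=\sum_Q\pi_Q\theta_Q$. All the $\theta_Q$ are nondecreasing, so $\sum_{Q\in\mathcal C}\pi_Q\le|\theta(x)-\theta(y)|$. The assertion now follows from \eqref{E:Dudley}.
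\end{proof}

We can now answer the second half of Question~\ref{Q1}.

\begin{theorem}\label{T:FSS}
Let $\Omega\subseteq\R^n$ be a bounded Lipschitz domain, $1\le m<n$, and let $X,Y$ be rearrangement-invariant spaces satisfying \eqref{E:emb}. If one of the operators
\[
W^mX(\Omega)\hookrightarrow Y(\Omega),\qquad H\colon X\to Y,\qquad\Sigma\colon E\to F
\]
is finitely strictly singular, then all three are.
\end{theorem}

\begin{proof}
The property passes from the embedding to $H$ by Proposition~\ref{P:easy}, and from $H$ to $\Sigma$ by \eqref{E:R}. Assume that $\Sigma$ is finitely strictly singular. We must prove the same for $\W\hookrightarrow Y(Q_0)$. Multiplying the norm of $Y$ by a constant, we may assume that $\|\Sigma\|\le1$. Let $\G$ be the countable set of finitely supported sequences $g$ of nonnegative rationals such that $\langle b^\uparrow,g\rangle\le\|b\|_F$ for every $b$. Since $Y''=Y$, we have $\|b\|_F=\sup_{g\in\G}\langle b^\uparrow,g\rangle$. Below, $\Gamma$ ranges over the contractions from $\ell_2^N$ to $\W$, and $u=\Gamma\xi$.

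\smallskip
\emph{Step 1. We claim that $\varepsilon_N=\sup_\Gamma\sup_{g\in\G}\EE\langle Mu,g\rangle$ tends to zero.}

Fix $\Gamma$ and $g$. Put $G_k=\sum_{l\ge k}g_l$ and $I_j=\{k\colon2^{-j-1}<G_k\le2^{-j}\}$ for integers $j$. We consider only the nonempty $I_j$. They are finitely many successive intervals, the first of which begins at $0$. Let $k_j=\max I_j$, and let $v_j$, $\sigma_j$, $\lambda^{(j)}$ be the objects of Proposition~\ref{P:tree} for $I=I_j$. If $l\le k_j$, then $\Pi_lu=\Pi_l\sum_{i\le j}v_i$. So $M_ku\lesssim\sum_{i\le j}\|v_i\|_\infty$ for $k\in I_j$, and
\begin{equation}\label{E:CS}
\EE\langle Mu,g\rangle\lesssim\sum_j2^{-j}\EE\|v_j\|_\infty\lesssim\Big(\sum_j2^{-j}\sigma_j\Big)^{1/2}\Big(\sum_j2^{-j}\lambda^{(j)}\Big)^{1/2}.
\end{equation}
By \eqref{E:lam}, the last sum is at most $2\EE\langle\lambda(u),G\rangle=2\EE\langle\Sigma\lambda(u),g\rangle\lesssim1$.

Choose points $x_j$ with $\sigma_j\le2\EE|v_j(x_j)|$. Define a linear map $T\colon\W\to E$ by $(Tw)_k=\Delta_kw(x_j)$ for $k\in I_j$, the other entries being zero. By \eqref{E:P}, $\|T\|\lesssim1$. Let $b=\Sigma Tu$ and write $b^\uparrow=\Sigma e$ with $e\ge0$. Since $|v_j(x_j)|\le2b_{k_j}^\uparrow$, we have
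\[
\sum_j2^{-j}|v_j(x_j)|\le2\sum_le_l\sum_{j\colon k_j\ge l}2^{-j}\le8\langle e,G\rangle=8\langle b^\uparrow,g\rangle\le8\|\Sigma Tu\|_F.
\]
Hence \eqref{E:CS} gives $\varepsilon_N\lesssim\gamma_N(\Sigma)^{1/2}$, which tends to zero by \eqref{E:gamma}.

\smallskip
\emph{Step 2. We claim that}
\[
\varepsilon_N'=\sup_\Gamma\ \sup_{a\ge0,\ \|a\|_E\le1}\EE\|\Sigma a\wedge Mu\|_F\longrightarrow0.
\]

Suppose that, for some $\eta>0$ and arbitrarily large $N$, there are $\Gamma$ and $a$ for which this expectation exceeds $2\eta$. Put $\Phi=\Sigma a$. As $\|\Phi\|_F\le1$, the event $\|\Phi\wedge Mu\|_F>\eta$ has probability at least $\eta$. Fix $K$. Let $u_1,\dots,u_K$ be independent copies of $u$ conditioned on that event, and put $h_i=\Phi\wedge Mu_i$. Let $g_i$ be the first element, in a fixed enumeration of $\G$, with $\langle h_i,g_i\rangle>\eta$. By independence, $\EE\langle h_j,g_i\rangle\le\varepsilon_N/\eta$ for $j\ne i$. For large $N$ we can therefore fix an outcome with $\sum_i\sum_{j\ne i}\langle h_j,g_i\rangle\le\eta^2/64$. Set
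\[
A_i=\Big\{k\colon h_i(k)>\frac\eta2\Phi_k,\ \text{ and }h_j(k)\le\frac\eta8\Phi_k\text{ for all }j\ne i\Big\}.
\]
Outside $A_i$ we have $h_i\le\frac\eta2\Phi+\frac8\eta\sum_{j\ne i}h_j$. Consequently,
\begin{equation}\label{E:Ai}
\langle\Phi\chi_{A_i},g_i\rangle\ge\langle h_i\chi_{A_i},g_i\rangle\ge\eta/4.
\end{equation}
Each $h_i$ is nondecreasing, so $\Phi_{k'}>4\Phi_k$ whenever $k<k'$ belong to different sets $A_i$. It follows that the sets
\[
B_i=\{l\colon l\le k\text{ and }\Phi_l>\Phi_k/2\text{ for some }k\in A_i\}
\]
are pairwise disjoint.

Let $k\in A_i$. Then $(\Sigma(a\chi_{B_i}))_k\ge\Phi_k/2$. Suppose that $l\le k$ belongs to $B_j$ with $j\ne i$, as witnessed by $k'\in A_j$. The case $k'>k$ would give $\Phi_l>2\Phi_k$, which is impossible. So $k'<k$ and $\Phi_l<\Phi_k/4$. This shows that $\sum_{j\ne i}(\Sigma(a\chi_{B_j}))_k\le\Phi_k/4$.

Now let $f=\sum_jc_ja\chi_{B_j}$ with $\max_j|c_j|=|c_i|=1$. Then $\|f\|_E\le1$ and $|\Sigma f|\ge\Phi/4$ on $A_i$, so $\|\Sigma f\|_F\ge\eta/16$ by \eqref{E:Ai}. Thus $b_K(\Sigma)\ge\eta/16$ for every $K$, a contradiction.

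\smallskip
\emph{Step 3.} Suppose that $\W\hookrightarrow Y(Q_0)$ is not finitely strictly singular. By \eqref{E:M} with a large $L$, and by Dvoretzky's theorem, there is $\delta>0$ such that for every $N$ some contraction $\Gamma$ satisfies
\begin{equation}\label{E:delta}
\|M\Gamma z\|_F\ge\delta|z|\ge\delta\|\Gamma z\|_\W\quad\text{for all }z\in\R^N.
\end{equation}
Fix $K$, and let $\xi_1,\dots,\xi_K$ be independent copies of $\xi$. By \eqref{E:MP} and \eqref{E:P}, we have $M\Gamma\xi_i\le(1+C|\xi_i|)\Sigma a$ for some $a\ge0$ in the unit ball of $E$ that depends only on $\xi_i$. Conditioning on $\xi_i$, we get $\EE\|M\Gamma\xi_i\wedge M\Gamma\xi_j\|_F\lesssim\varepsilon_N'$ for $j\ne i$. Moreover, $\min_i|\xi_i|\ge\frac12$ with probability tending to one. We take $N$ large, fix a suitable outcome and normalize. This produces $u_1,\dots,u_K$ in the range of $\Gamma$ such that $h_i=Mu_i$ and $r_i=\sum_{j\ne i}h_i\wedge h_j$ satisfy
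\[
\|h_i\|_F=1\quad\text{and}\quad\sum_i\|r_i\|_F\le\frac18.
\]

Put $f_i(k)=h_i(k)-h_i(k-1)$ if $h_i(k)>h_j(k)$ for all $j\ne i$, and $f_i(k)=0$ otherwise. The $f_i$ are disjointly supported, and $0\le f_i\le Pu_i$ by \eqref{E:MP}. If $l$ is the last index not exceeding $k$ at which the defining condition fails, then
\[
0\le h_i(k)-(\Sigma f_i)_k\le h_i(l)\le r_i(l)\le r_i(k).
\]
If there is no such index, the difference is zero. Furthermore, at each $k$, the inequality $h_i(k)\le r_i(k)$ holds for all but at most one $i$. Therefore
\[
\Big|\Sigma\sum_ic_if_i\Big|\ge\sum_i|c_i|h_i-3\sum_i|c_i|r_i.
\]
Since $\|\sum_i|c_i|h_i\|_F\ge\max_i|c_i|$, we obtain from \eqref{E:delta} and \eqref{E:signs} that
\[
\Big\|\Sigma\sum_ic_if_i\Big\|_F\ge\frac12\Big\|\sum_i|c_i|h_i\Big\|_F\ge\frac\delta2\,\EE_\pm\Big\|\sum_i\pm c_iu_i\Big\|_\W\gtrsim\delta\Big\|\sum_ic_if_i\Big\|_E.
\]
The first inequality also shows that the $f_i$ are nonzero. Hence $b_K(\Sigma)\gtrsim\delta$ for every $K$, a contradiction.
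\end{proof}

For strict singularity itself, the criterion involves only nonnegative functions. We call finitely supported sequences $f_1,f_2,\dots$ \emph{successive} if the support of each lies before that of the next.

\begin{theorem}\label{T:SS}
Under the assumptions of Theorem~\ref{T:FSS}, \eqref{E:emb} is strictly singular if and only if $H\colon X\to Y$ is. If $Y=L^\infty$, both are finitely strictly singular. If $Y\ne L^\infty$, the following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item The embedding \eqref{E:emb} is not strictly singular.
\item There are successive nonzero sequences $f_i\ge0$ and a constant $C$ such that
\[
\Big\|\sum_ic_if_i\Big\|_E\le C\Big\|\sum_ic_i\Sigma f_i\Big\|_F\quad\text{for all finitely supported $c\ge0$}.
\]
\item There are numbers $s_i\searrow0$ in $(0,1]$, nonzero functions $0\le f_i\in X$ vanishing outside $(s_{i+1},s_i)$, and a constant $C$ such that
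\[
\Big\|\sum_ic_if_i\Big\|_X\le C\Big\|\sum_ic_iHf_i\Big\|_Y\quad\text{for all finitely supported $c\ge0$}.
\]
\item The operator $H\colon X\to Y$ is not strictly singular.
\end{enumerate}
\end{theorem}

\begin{proof}
If $Y=L^\infty$, then $F=\ell^\infty$ and $E\hookrightarrow\ell^1$. For a contraction $\Gamma\colon\ell_2^N\to E$, the sequence $v=\Sigma\Gamma\xi$ satisfies $\sum_k\EE|v_k-v_{k-1}|\lesssim1$ and $\EE|v_k|\lesssim N^{-1/2}$. So $\gamma_N(\Sigma)\lesssim N^{-1/4}$ by \eqref{E:Dudley}, and Theorem~\ref{T:FSS} applies. From now on, let $Y\ne L^\infty$.

(i)$\Rightarrow$(ii). Suppose first that there are $0\le a\in E$ and $\delta>0$ with $\|\Sigma(a\chi_{[k,\infty)})\|_F>\delta$ for all $k$. By the Fatou property, $a$ can be cut into successive pieces $f_i$ with $\|\Sigma f_i\|_F>\delta$. Then
\[
\Big\|\sum_ic_if_i\Big\|_E\le\|a\|_E\max_ic_i\le\frac{\|a\|_E}\delta\Big\|\sum_ic_i\Sigma f_i\Big\|_F,
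\]
which is (ii).

Otherwise, $\|\Sigma(a\chi_{[k,\infty)})\|_F\to0$ for every $0\le a\in E$. By (i), \eqref{E:M} and \eqref{E:MP}, there is an infinite-dimensional subspace $V\subseteq\W$ on which $\|u\|_\W\le C_0\|\Sigma Pu\|_F$. The $\Delta_k$ have finite rank. We can therefore choose inductively unit vectors $u_1,u_2,\ldots\in V$ and integers $0=k_0<k_1<\cdots$ such that
\[
P_ku_i=0\ \text{ for }k<k_{i-1}\quad\text{and}\quad C_0\|\Sigma(Pu_i\,\chi_{[k_i,\infty)})\|_F\le2^{-i-1}.
\]
Put $f_i=Pu_i\,\chi_{[k_{i-1},k_i)}$ and $D=\EE_\pm\|\sum_i\pm c_iu_i\|_\W$. Then $D\ge\max_ic_i$, and so
\[
D\le C_0\Big\|\sum_ic_i\Sigma Pu_i\Big\|_F\le C_0\Big\|\sum_ic_i\Sigma f_i\Big\|_F+\frac D2.
\]
Hence the $f_i$ are nonzero, and \eqref{E:signs} gives (ii).

(ii)$\Rightarrow$(iii). Take the functions $Rf_i$ and use \eqref{E:R}.

(iii)$\Rightarrow$(iv). Normalize so that $h_i=Hf_i$ has norm one in $Y$. Each $h_i$ is bounded and vanishes on $[s_i,1)$, and $\varphi_Y(0^+)=0$. After passing to a subsequence, we may therefore assume that $r_i=h_i\chi_{(0,s_{i+1}]}$ satisfies $\|r_i\|_Y\le2^{-i-2}$ for $i\ge1$. The functions $h_i-r_i$ are disjointly supported, so $|\sum_ic_ih_i|\ge\sum_i|c_i|(h_i-2r_i)$ for arbitrary real $c_i$. Hence
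\[
\Big\|H\sum_ic_if_i\Big\|_Y\ge\frac12\Big\|\sum_i|c_i|h_i\Big\|_Y\ge\frac1{2C}\Big\|\sum_ic_if_i\Big\|_X.
\]

(iv)$\Rightarrow$(i) is Proposition~\ref{P:easy}.
\end{proof}

\section{On singularity of optimal embeddings}\label{S:opt}

We first give three situations in which Question~\ref{Q2} has a positive answer. For an integrable weight $w\geq0$ on $(0,1)$, the space $\Lambda^q(w)$ is given by the functional $(\int_0^1(f^*)^qw)^{1/q}$, which we assume to be equivalent to a rearrangement-invariant norm. Boyd indices are normalized as in~\cite{BS}, so that both indices of $L^p$ equal $1/p$.

\begin{theorem}\label{T:pos}
The embedding $W^mX(\Omega)\hookrightarrow Y_X(\Omega)$ is not strictly singular in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $X$ and $Y_X$ are mutually optimal, and $Y_X\ne L^\infty$;
\item the lower Boyd index of $X$ exceeds $m/n$;
\item $X=\Lambda^q(w)$ with $1\le q<\infty$, and $Y_X\ne L^\infty$.
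\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y=Y_X$. We verify condition (ii) of Theorem~\ref{T:SS}.

(a) For a finitely supported $a\ge0$, the function $f=\sum_k2^{km}a_k\chi_{(0,t_k)}$ is nonincreasing, and $Hf\le\alpha^{-1}\sum_ka_k\chi_{(0,t_k)}$. By \eqref{E:mutual}, $\|a\|_E\le\|f\|_X\lesssim\|\Sigma a\|_F$. So the unit vectors can serve as the $f_i$.

(b) The assumption says that $f\mapsto t^{-\alpha}Hf(t)$ is bounded on $X$ (\cite[Chapter~3, Theorem~5.15]{BS}). For $f\ge0$ we have $(Hf)^{**}(t)=Hf(t)+t^{-1}\int_0^tf(s)s^\alpha\dd s$. The map $f\mapsto t^{-1-\alpha}\int_0^tf(s)s^\alpha\dd s$ is bounded on $L^1$ and $L^\infty$, and hence on $X$. It follows that $\|u\|_Z=\|t^{-\alpha}u^{**}(t)\|_X$ is a rearrangement-invariant norm for which $H\colon X\to Z$ is bounded. Thus $Y\hookrightarrow Z$, and
\[
\|Hf^*\|_Y\gtrsim\|t^{-\alpha}Hf^*(t)\|_X\gtrsim\|f^*(2t)\chi_{(0,1/2)}(t)\|_X\gtrsim\|f\|_X.
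\]
So \eqref{E:mutual} holds. It excludes $Y=L^\infty$, since otherwise $X=L^{n/m,1}$, whose indices equal $m/n$. We conclude as in (a).

(c) The function $W(t)=\int_0^tw\approx\varphi_X(t)^q$ is doubling, and so
\[
\|a\|_E^q\approx\int_0^\infty\max\{W(t_k)\colon2^{km}|a_k|>s\}\,s^{q-1}\dd s,
\]
with $\max\emptyset=0$. Suppose that $B_1,B_2,\dots$ are successive finite intervals of indices with $2W(t_{\min B_{i+1}})\le W(t_{\max B_i})$. Then
\begin{equation}\label{E:q}
\Big\|\sum_ia\chi_{B_i}\Big\|_E^q\approx\sum_i\|a\chi_{B_i}\|_E^q.
\end{equation}
Let $N_k$ be the norm on $E$ of the functional $\phi_k(a)=\sum_la_l\min\{1,t_l/t_k\}$. Since $\sum_l2^{lm}t_l|a_l|\lesssim\|a\|_E$, this norm is finite, and the restriction of $\phi_k$ to the indices $l\ge L$ has norm tending to zero as $L\to\infty$. Its restriction to the indices $l<L$ is bounded independently of $k$. Furthermore, $N_k\nearrow\infty$, for otherwise $E\hookrightarrow\ell^1$ and $Y=L^\infty$. Choosing in turn $\min B_i$, $k_i$ and $\max B_i$, we obtain intervals as above such that $\phi_{k_i}$ has norm at most $2^{-i}N_{k_i}$ outside $B_i$. Put
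\[
\|u\|_Z=\Big(\sum_i\big(u^{**}(t_{k_i})/N_{k_i}\big)^q\Big)^{1/q}.
\]
If $a\ge0$ and $u=\sum_k(\Sigma a)_k\chi_{J_k}$, then $u^{**}(t_k)=\phi_k(a)$. As $\phi_{k_i}(a)/N_{k_i}\le\|a\chi_{B_i}\|_E+2^{-i}\|a\|_E$, \eqref{E:q} gives $\|u\|_Z\lesssim\|a\|_E$. So $Z$ is a rearrangement-invariant target, and $Y\hookrightarrow Z$. Take $f_i\ge0$ supported in $B_i$ with $\|f_i\|_E=1$ and $\phi_{k_i}(f_i)\ge N_{k_i}/2$. For $c\ge0$,
\[
\Big\|\sum_ic_i\Sigma f_i\Big\|_F\gtrsim\|c\|_q\approx\Big\|\sum_ic_if_i\Big\|_E.\qedhere
\]
\end{proof}

We now show that the answer to Question~\ref{Q2} is negative in general. Let $p=n/m$ and $p'=p/(p-1)$. The Brezis--Wainger space $L^{\infty,p;-1}$ is given by
\[
\|u\|_{L^{\infty,p;-1}}\approx\Big(\int_0^1\Big(\frac{u^*(t)}{\log(e/t)}\Big)^p\frac{\mathrm{d}t}t\Big)^{1/p}.
\]

\begin{theorem}\label{T:ex}
Let $1\le m<n$ and $p=n/m$. For every $r\in(p,\infty]$ there is a sublimiting rearrangement-invariant space $X_r$ with $Y_{X_r}=L^{\infty,p;-1}$ such that the optimal embedding
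\[
W^mX_r(\Omega)\hookrightarrow L^{\infty,p;-1}(\Omega)
\]
is strictly singular. It is finitely strictly singular if and only if $r=\infty$.
\end{theorem}

\begin{proof}
\emph{The space.} Put
\begin{gather*}
\theta_k=\operatorname{dist}\big(\sqrt{k+1},\{1,2,4,8,\dots\}\big),\qquad w_k=(k+1)^{-1/p'},\\
\mu_k=\frac{2^{-\theta_k}}{\sqrt{k+1}},\qquad\nu_k=\frac{2^{-\theta_k/p}}{\sqrt{k+1}}.
\end{gather*}
We regard $\mu\le\nu$ as measures on the set of indices. Throughout the proof, sequences $a$ and $x$ are related by $w_ka_k=\nu_kx_k$. Define
\[
\|a\|_Z=\|x\|_*=\inf_{x=y+z}\Big(\max\{\|y\|_{L^1(\mu)},\|y\|_{L^r(\mu)}\}+\|z\|_{L^1(\nu)}\Big).
\]
We may restrict the infimum to decompositions with $|x|=|y|+|z|$. Passing to coordinatewise convergent subsequences then shows that it is attained and that $Z$ has the Fatou property. Note that $\|x\|_{L^1(\mu)}\le\|x\|_*$. Let $X=X_r$ be given by the rearrangement-invariant norm
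\[
\|f\|_X=\big\|\big(2^{-km}f^{**}(t_k)\big)_k\big\|_Z.
\]
For $f=\sum_l2^{lm}a_l\chi_{J_l}$, the inequalities $1\le m\le n-1$ give
\[
\tfrac12|a_k|\le2^{-km}f^{**}(t_k)\le\sum_l2^{-|k-l|}|a_l|.
\]
The ratios of consecutive terms of $w$, $\mu$ and $\nu$ tend to $1$. So convolution with $2^{-|k|}$ is bounded on each of the three weighted spaces from which $Z$ is built, and hence on $Z$. Thus $E=Z$, and we use the norm of $Z$ on $E$.

\smallskip
\emph{The embedding.} Let $Y=L^{\infty,p;-1}$ and $I_j=\{k\colon4^j\le k+1<4^{j+1}\}$ for $j\ge0$. Summing geometric series, we find that
\begin{equation}\label{E:F}
\|b\|_F^p\approx\sum_k\Big(\frac{b_k^\uparrow}{k+1}\Big)^p\approx\sum_j\max_{k\in I_j}(w_k|b_k|)^p.
\end{equation}
Put $c_j(x)=\sum_{k\in I_j}\nu_k|x_k|\approx4^{-j/p'}\sum_{k\in I_j}|a_k|$. Then
\begin{equation}\label{E:c}
\|\Sigma a\|_F\lesssim\|c(x)\|_p,\quad\text{with equivalence if $a$ has constant sign on each $I_j$}.
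\end{equation}
The inequality follows from \eqref{E:F} and Young's convolution inequality. For the equivalence, write $\sum_{k\in I_j}a_k$ as a difference of two entries of $\Sigma a$.

The set $I_{j,i}=\{k\in I_j\colon i\le\theta_k<i+1\}$ has $\lesssim2^j$ elements, and it has $\approx2^j$ elements if $0\le i\le j$. Therefore
\begin{equation}\label{E:Iji}
\mu(I_{j,i})\lesssim2^{-i}\quad\text{and}\quad\nu(I_{j,i})\lesssim2^{-i/p},\quad\text{with equivalences if $0\le i\le j$}.
\end{equation}
On $I_{j,i}$ we have $\nu_k\approx2^{i/p'}\mu_k$. Let $s\in\R$. Using H\"older's inequality on the sets with $i>s$, we get
\[
c_j(x)\lesssim2^{s/p'}\|x\chi_{I_j}\|_{L^1(\mu)}+2^{-s(1/p-1/r)}\|x\chi_{I_j}\|_{L^r(\mu)}.
\]
We minimize over $s$ and apply H\"older's inequality in $j$. This gives
\begin{equation}\label{E:interp}
\|c(x)\|_p\lesssim\|x\|_{L^1(\mu)}^\vartheta\|x\|_{L^r(\mu)}^{1-\vartheta},\quad\text{where}\quad\frac1p=\vartheta+\frac{1-\vartheta}r.
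\end{equation}
Also $\|c(x)\|_p\le\|x\|_{L^1(\nu)}$. Hence $\Sigma\colon E\to F$ is bounded, and \eqref{E:emb} holds.

\smallskip
\emph{Optimality.} Let $b\in F$, and put $\beta_j=4^{-j/p'}\max_{k\in I_{j+1}}|b_k|$. By \eqref{E:F} we may assume that $\|\beta\|_p\le1$. Let $i_j$ be the largest $i\in\{0,\dots,j\}$ with $2^{-i}\ge\beta_j^p$, and let $x$ be the characteristic function of $\bigcup_jI_{j,i_j}$. Since $2^{-i_j}\le2\beta_j^p+2^{-j}$, \eqref{E:Iji} gives $\|x\|_*\lesssim1$ and
\[
\sum_{k\in I_j}a_k\approx4^{j/p'}2^{-i_j/p}\ge\max_{k\in I_{j+1}}|b_k|.
\]
So $|b|\lesssim\Sigma a$ outside $I_0$, with $a\in E$. Applying this to $b_k=u^*(t_{k+1})$, we see that each $u\in Y$ belongs to every rearrangement-invariant target. Thus $Y_X=Y$. For the unit vector $e_k$,
\[
\varphi_Y(t_k)=\|\Sigma e_k\|_F\lesssim\|e_k\|_E\le w_k\approx\varphi_Y(t_k).
\]
As $\|e_k\|_E\approx t_k^{-\alpha}\varphi_X(t_k)$, the space $X$ is sublimiting.

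\smallskip
\emph{Strict singularity.} Suppose that condition (ii) of Theorem~\ref{T:SS} holds, and let $x^i$ correspond to $f_i$. After passing to a subsequence and normalizing, no $I_j$ meets two of the supports, and $\|c(x^i)\|_p=1$. For a set $S$ of $K$ indices, put $x=\sum_{i\in S}x^i$. By (ii) and \eqref{E:c},
\[
\sum_{i\in S}\|x^i\|_{L^1(\mu)}\le\|x\|_*\le CK^{1/p},
\]
with $C$ independent of $S$. As $p>1$, this forces $\|x^i\|_{L^1(\mu)}\to0$. Write $x=y+z$, where $y,z\ge0$ and both $\|y\|_{L^r(\mu)}$ and $\|z\|_{L^1(\nu)}$ are at most $CK^{1/p}$. Restricting this decomposition to the support of each $x^i$, we obtain
\[
K=\sum_{i\in S}\|c(x^i)\|_p\le K\|c(y)\|_p+CK^{1/p}.
\]
Let $\min S\to\infty$ with $K$ fixed. Then $\|y\|_{L^1(\mu)}\to0$, and so $\|c(y)\|_p\to0$ by \eqref{E:interp}. Hence $K\le CK^{1/p}$ for every $K$, which is impossible.

\smallskip
\emph{The case $r<\infty$.} Given $N$, choose distinct integers $j(\epsilon)\ge N$ for $\epsilon\in\{-1,1\}^N$. For $z\in\R^N$, put $x=\sum_\epsilon\langle\epsilon,z\rangle\chi_{I_{j(\epsilon),N}}$. By \eqref{E:Iji}, \eqref{E:c} and Khintchine's inequality, $\|x\|_*\lesssim|z|\approx\|c(x)\|_p\approx\|\Sigma a\|_F$. So $b_N(\Sigma)\gtrsim1$, and the embedding is not finitely strictly singular by Theorem~\ref{T:FSS}.

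\smallskip
\emph{The case $r=\infty$.} Let $\Gamma\colon\ell_2^N\to E$ be a contraction, $a=\Gamma\xi$ and $s_k=\EE|x_k|$. From $\|x\|_*\le|\xi|$ we get
\begin{equation}\label{E:two}
\|s\|_{L^1(\mu)}\le1\quad\text{and}\quad\sum_k\nu_k\EE(|x_k|-|\xi|)_+\le1.
\end{equation}
Fix $\eta>0$, and let $S=\{k\colon s_k>\eta\}$. By Minkowski's inequality, the equivalence of Gaussian moments, and \eqref{E:interp} with $\vartheta=1/p$,
\begin{equation}\label{E:small}
\EE\|\Sigma(a\chi_{S^c})\|_F\lesssim\big(\EE\|c(x\chi_{S^c})\|_p^p\big)^{1/p}\lesssim\|c(s\chi_{S^c})\|_p\lesssim\eta^{1/p'}.
\end{equation}
Let $\gamma$ be a centered Gaussian variable with $\EE|\gamma|=1$. For $k\in S$,
\[
\EE(|x_k|-|\xi|)_+\ge s_k\Big(\EE(|\gamma|-\eta^{-1})_+-\eta^{-1}\EE\big||\xi|-1\big|\Big).
\]
For all $N$ large enough in terms of $\eta$, \eqref{E:two} therefore gives $\sum_{k\in S}\nu_ks_k\le C_\eta$. Put $v_k=w_k(\Sigma(a\chi_S))_k$. Considering the contribution of each $a_l$ separately, we see that
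\[
\sum_k|v_k-v_{k-1}|+\sum_j\max_{k\in I_j}|v_k|\lesssim\sum_{l\in S}w_l|a_l|=\sum_{l\in S}\nu_l|x_l|,
\]
and the right-hand side has expectation at most $C_\eta$. By \eqref{E:F}, $|v_k|\lesssim|\xi|$, whence $\EE|v_k|\lesssim N^{-1/2}$. Now \eqref{E:Dudley} gives $\EE\|v\|_\infty\le C_\eta'N^{-1/4}$. By \eqref{E:F} and H\"older's inequality,
\[
\EE\|\Sigma(a\chi_S)\|_F\lesssim\big(\EE\|v\|_\infty\big)^{1/p'}\Big(\EE\sum_j\max_{k\in I_j}|v_k|\Big)^{1/p}\le C_\eta''N^{-1/(4p')}.
\]
Together with \eqref{E:small}, this yields $\limsup_N\gamma_N(\Sigma)\lesssim\eta^{1/p'}$ for every $\eta>0$. The embedding is finitely strictly singular by \eqref{E:gamma} and Theorem~\ref{T:FSS}.
\end{proof}

\begin{remark}
The optimal target of $L^{n/m}$ is also $L^{\infty,n/m;-1}$ (see~\cite{EKP,KP06}), and that embedding is not strictly singular by Theorem~\ref{T:pos}(c). So the domains $L^{n/m}$, $X_r$ with $r<\infty$, and $X_\infty$ have the same optimal target and exhibit all three possible kinds of behavior. Moreover, all the spaces $X_r$ have equivalent fundamental functions.
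\end{remark}

Our last result concerns Orlicz spaces. It extends the finite strict singularity proved in~\cite{BG,LM23} from powers to arbitrary Young functions. It covers the optimal Orlicz targets of Cianchi~\cite{Ci}, as well as Trudinger's embedding $W^{m,n/m}(\Omega)\hookrightarrow\exp L^{n/(n-m)}(\Omega)$.

\begin{theorem}\label{T:Orl}
Let $\Omega\subseteq\R^n$ be a bounded Lipschitz domain, $1\le m<n$, and let $A,B$ be Young functions such that $W^mL^A(\Omega)\hookrightarrow L^B(\Omega)$. Then this embedding is finitely strictly singular.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:FSS}, it is enough to consider $H\colon L^A\to L^B$, with the Luxemburg norms. Replacing $A(t)$ by $A(t)+t$, we may assume that $A(t)\ge t$. We start with a variant of the modular inequality of~\cite{Ci}: if $\int_0^1A(|f|)\le\varrho\le1$, then
\begin{equation}\label{E:mod}
|Hf|\le\varrho^\alpha(1+\|H\|g)\quad\text{for some $g\ge0$ with}\quad\int_0^1B(g)\le\varrho.
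\end{equation}
Indeed, $|H(f\chi_{(\varrho,1)})|\le\varrho^{\alpha-1}\|f\|_1\le\varrho^\alpha$. The function $f(\varrho\,\cdot)$ lies in the unit ball of $L^A$, and its image under $H$ is $\varrho^{-\alpha}H(f\chi_{(0,\varrho)})(\varrho\,\cdot)$. So we may take $g=\varrho^{-\alpha}|H(f\chi_{(0,\varrho)})|/\|H\|$.

Define $Tf(t)=\varphi_{L^B}(t)Hf(t)$, so that $\sup|Tf|\lesssim\|f\|_{L^A}$. Let $\|f\|_{L^A}=1$, and divide $(0,1)$ into $K$ intervals on each of which the integral of $A(|f|)$ is at most $1/K$. Apply \eqref{E:mod} to the restriction of $f$ to each interval. It shows that $Hf$ is within $CK^{-\alpha}$, in $L^B$, of the step function that agrees with $Hf$ at the right endpoints. Hence
\[
\|Hf\|_{L^B}\le CK^{-\alpha}\|f\|_{L^A}+K\sup|Tf|\quad\text{for all $f$ and $K$}.
\]

Suppose that $H$ is not finitely strictly singular. Taking $K$ large, we find $\delta>0$ and subspaces of every dimension $N$ on which $\sup|Tf|\ge2\delta\|f\|_{L^A}$. On each of them, the maximum of $|Tf|$ over a suitable finite set is at least $\delta\|f\|_{L^A}$. The zigzag theorem gives $f$ of norm one and points $s_1>\dots>s_N$ at which $Tf$ alternates in sign and has modulus at least $\delta$. For some $i$, the function $f_i=f\chi_{(s_{i+1},s_i)}$ satisfies $\int_0^1A(|f_i|)\le1/(N-1)$. On $(0,s_{i+1})$ we have $|Hf_i|=|Hf(s_{i+1})|+|Hf(s_i)|$. By \eqref{E:mod},
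\[
\delta\le|Tf(s_{i+1})|\le\|Hf_i\|_{L^B}\lesssim(N-1)^{-\alpha},
\]
which is false for large $N$.
\end{proof}

\end{document}
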